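\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\bu{\mathbf{u}}
\def\bM{\mathbf{M}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\journal{ArXiv}

\begin{document}
\begin{frontmatter}
\title{Noise-Induced Chaos in Coupled van der Pol Oscillators at the Edge of the Arnold Tongue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak additive white noise makes two weakly coupled van der Pol oscillators chaotic. For every damping parameter $\mu>0$, and for independent, correlated or common noise, the top Lyapunov exponent is positive at detunings just outside the $1{:}1$ Arnold tongue. When the tongue ends in a single nondegenerate saddle-node, as it does for all small $\mu$, we also find the exact asymptotics of the exponent across the edge. It is of order $(\kappa\sigma)^{2/3}$, where $\kappa$ is the coupling strength and $\sigma$ the noise intensity. The scaling function is the difference of the Lyapunov exponents of two Schr\"odinger equations with white-noise potentials. It changes sign exactly once, at a point inside the phase-locked region. The results concern the full four-dimensional system, and the proofs use no numerical computation.
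\end{abstract}
\end{frontmatter}

\section{Introduction}

Van der Pol's equation \cite{vdP} is the standard model of a self-sustained oscillator, and a coupled pair is a standard model of mutual synchronization. Rand and Holmes \cite{RH} analyzed the weakly coupled pair. Its motion settles on a two-dimensional torus, where the phases lock inside a wedge of parameters, the Arnold tongue, and drift apart outside it \cite{PRK}. A flow on a two-dimensional torus has zero entropy, so neither regime is chaotic.

We study the noisy pair
\begin{equation}\label{SVdP}
\left\{
\begin{array}{l}
\ddot x_1-\mu(1-x_1^2)\dot x_1+\omega_1^2x_1=\kappa(x_2-x_1)+\sigma_1\dot W_1,\\[2pt]
\ddot x_2-\mu(1-x_2^2)\dot x_2+\omega_2^2x_2=\kappa(x_1-x_2)+\sigma_2\dot W_2,
\end{array}\right.
\end{equation}
where $\mu,\kappa,\sigma_1,\sigma_2>0$ and the Wiener processes have correlation $\rho\in[-1,1]$. We choose the unit of time so that $\omega_2=1$ and put $\sigma^2=\sigma_1^2+\sigma_2^2$. The top Lyapunov exponent $\lambda_1$ is the growth rate of the distance between infinitesimally close solutions driven by the same noise. Chaos means $\lambda_1>0$.

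Yuan and Zhou \cite{YZ} argued from heuristics and simulations that noise can give \eqref{SVdP} a positive exponent near a bifurcation. They gave neither a proof nor a formula for the exponent. For a single oscillator the effect of weak noise is the opposite: Teramae and Tanaka \cite{TT} and Goldobin and Pikovsky \cite{GP} found a negative exponent. The closest precedent for the phenomenon studied here is due to Lin, Shea-Brown and Young \cite{LSY}. They observed positive exponents numerically in two pulse-coupled phase oscillators at the onset of locking, and explained them geometrically as shear-induced chaos.

Proofs of positivity are available for other systems. Engel, Lamb and Rasmussen \cite{ELR} solved a model of a sheared limit cycle with linear attraction. Chemnitz and Engel \cite{CE} and Baxendale \cite{B25} treated the Hopf normal form with large shear. Baxendale and Goukasian \cite{BG} and, recently, Baxendale \cite{B26} obtained two-thirds power laws for nearly Hamiltonian oscillators. Bedrossian, Blumenthal and Punshon-Smith \cite{BBP} treated nearly volume-preserving systems by means of Fisher information. These results do not cover \eqref{SVdP}, which at fixed $\mu$ is not nearly conservative and has no shear parameter that can be made large.

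This work proves two results. Let $\Delta$ be the detuning in units of $\kappa$, defined in \eqref{Delta}, and let $\Delta_c$ be its value at the edge of the tongue. We put $\sigma^2=\ep\kappa$ and let first $\kappa$ and then $\ep$ tend to zero.

First, for \emph{every} $\mu>0$ and every $\rho\in[-1,1]$, we obtain
\[
\lambda_1\ \ge\ \frac{c\,\sigma^2}{\Delta-\Delta_c}>0
\]
when $\Delta$ is slightly larger than $\Delta_c$ (Theorem \ref{thm:chaos}). To our knowledge this is the first proof of noise-induced chaos in \eqref{SVdP}.

Second, if the edge is a single nondegenerate saddle-node, then
\[
\lambda_1=(k\kappa\sigma)^{2/3}\big[\gamma(E,D)-\gamma(E,D_0)+o(1)\big],\qquad E=\frac{\Delta-\Delta_c}{(k\ep^2)^{1/3}}
\]
(Theorem \ref{thm:bif}). Here $\gamma$ is the explicit function \eqref{gamma}, and $k$ and $D>D_0$ are given by averages over the limit cycle. The difference vanishes at exactly one value of $E$, which is negative. Thus chaos begins while the noise-free oscillators are still locked. The formula of \cite{ELR} is the limiting case $D_0\to0$, $E<0$. In contrast with that case, there is no shear threshold at or beyond the edge: any nonzero shear gives chaos.

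In Section \ref{DC}, we show that the shear at the edge of the tongue is nonzero for every $\mu>0$. In Section \ref{SC}, we justify phase reduction at the level of Lyapunov exponents and prove the two theorems. Section \ref{CFC} lists what remains open. Throughout, $c$ and $K$ denote positive constants whose values may change from line to line.

\section{Deterministic Case}\label{DC}

\subsection{Symmetry and the limit cycle}

Put $f(x)=\mu(x^2-1)$ and $\Phi(x)=\mu(x^3/3-x)$. With $y=\dot x$ and $w=y+\Phi(x)$, a single oscillator satisfies
\begin{equation}\label{single}
\dot y=-fy-x,\qquad\text{or equivalently}\qquad \dot x=w-\Phi(x),\quad \dot w=-x .
\end{equation}
It is classical that \eqref{single} has a unique periodic orbit $\mathcal O$, which is hyperbolic and attracts every point except the repelling origin. Let $2L$ be its period. We write $\T=\R/2L\mathbb Z$ and denote the mean over $\T$ by $\langle\cdot\rangle$.

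By symmetry, the periodic solution satisfies $x(t+L)=-x(t)$. Choose the origin of time so that $x>0$ on $(0,L)$. Since $\ddot x=-x$ at a critical point, $x$ has exactly one critical point $t_1\in(0,L)$. Put $A=x(t_1)$. Each value $\xi\in(0,A)$ is taken at two times $t_+(\xi)<t_1<t_-(\xi)$ in $(0,L)$. A subscript $\pm$ on a function means evaluation at $t_\pm(\xi)$.

\begin{lemma}\label{lem:cycle}
\begin{enumerate}
\item[(i)] $L\ge\pi$ and $A\ge\sqrt3$.
\item[(ii)] $y^2-x\dot y>0$ on $\T$. In particular, $y/x$ is strictly decreasing on $(0,L)$.
\item[(iii)] $y_+>|y_-|$ on $(0,A)$. Consequently $t_+(\xi)<L-t_-(\xi)$ and $t_1<L/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Averaging $(xy)^{\cdot}$ gives $\langle y^2\rangle=\langle x^2\rangle$, so $L\ge\pi$ by Wirtinger's inequality. Averaging $(x^2+w^2)^{\cdot}=-2x\Phi$ gives $\langle x^4\rangle=3\langle x^2\rangle$, so $A^2\ge3$.

(ii) The $L$-periodic function $W=y^2-x\dot y$ satisfies $W(0)>0$ and $\dot W=-fW+2\mu x^2y^2$.

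(iii) The function $d=y_++y_-$ tends to zero at both ends of $(0,A)$ and satisfies
\[
d'=-2f(\xi)+\xi d/|y_+y_-|.
\]
With the integrating factor $I(\xi)=\exp(-\int_0^\xi \xi'|y_+y_-|^{-1}d\xi')\in(0,1]$, we get $(Id)'=-2fI$. So $Id$ increases on $(0,1)$, decreases on $(1,A)$ and vanishes at both ends. Hence $d>0$. Integrating $dt=d\xi/|y|$ gives the remaining claims.
\end{proof}

\subsection{Phase response and synchronization}

Let $\phi(x,w)\in\T$ be the asymptotic phase, so that $\dot\phi=1$. On $\mathcal O$ write $\nabla\phi=(Q,-P)$. The adjoint variational equation and the normalization read
\begin{equation}\label{adj}
\dot P=Q,\qquad \dot Q=fQ-P,\qquad Px+Qy=1 .
\end{equation}
Like $x$, the functions $P$ and $Q$ are analytic and change sign under the shift by $L$. The coupling function is
\[
C(\psi)=\langle P(\cdot)\,x(\cdot+\psi)\rangle,\qquad C(\psi+L)=-C(\psi).
\]

\begin{lemma}\label{lem:prc}
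There is $t_2\in[t_1,L)$ such that $Q>0$ on $(t_2-L,t_2)$ and $Q<0$ on $(t_2,t_2+L)$. Moreover $\langle Qx^3\rangle=0$, $C'(0)>0$ and $C(0)>0$.
\end{lemma}

\begin{proof}
We have $Qy=1$ at $t=0,L$, so $Q(0)>0>Q(L)$. By \eqref{adj}, the function $e^{-\int f}Q/x$ has derivative $-e^{-\int f}/x^2<0$ on $(0,L)$. Hence $Q$ has exactly one zero $t_2$ there.

Next, $(Py-Qx+fPx)^{\cdot}=2\mu Px^2y$, so $\langle Px^2y\rangle=0$. This is equivalent to $\langle Qx^3\rangle=0$, and also to
\begin{equation}\label{moment}
\int_0^A(P_+-P_-)\,\xi^2\,d\xi=0 .
\end{equation}
At a zero of $P_+-P_-$ in $(0,A)$, \eqref{adj} gives $Q_+y_+=Q_-y_-$. Then $Q_+$ and $Q_-$ have opposite signs, so $Q_+>0$. By Lemma \ref{lem:cycle}(iii),
\[
(P_+-P_-)'=Q_+y_+\,(y_+^{-2}-y_-^{-2})<0
\]
at such a zero. Together with \eqref{moment}, this shows that $P_+-P_-$ has exactly one zero $\xi_0$, where it passes from positive to negative. In particular $P_+<P_-$ near $\xi=A$, so $Q(t_1)\ge0$ and $t_2\ge t_1$. Also
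\[
LC'(0)=\int_0^A(P_+-P_-)(1-\xi^2/\xi_0^2)\,d\xi>0 .
\]
Finally, $C(0)=-\langle P\dot w\rangle=\langle Qy\rangle+\langle Q\Phi\rangle=1-C(0)+\mu C'(0)$, so $C(0)>1/2$.
\end{proof}

The next lemma is what allows us to treat every $\mu$. Its first assertion is a variation-diminishing property in the spirit of \cite{MSW}.

\begin{lemma}\label{lem:C}
For every $\mu>0$, the function $C'$ has exactly two zeros on $\T$. They are simple and lie a distance $L$ apart. Moreover $C'(L/2)<0$.
\end{lemma}

\begin{proof}
Let $\mathbf y=(x,y)$. Integration by parts gives
\[
-L\,(C',C'')(\psi)=\int_{t_2-L}^{t_2}Q(t)\,\mathbf y(t+\psi)\,dt ,
\]
with $Q>0$ in the range of integration. By Lemma \ref{lem:cycle}(ii), $\mathbf y$ turns strictly monotonically through the angle $\pi$ in time $L$. The integrand therefore stays on one side of the line spanned by $\mathbf y(t_2+\psi)$, and $(C',C'')(\psi)$ never lies on this line. Hence the curve $(C',C'')$ avoids the origin and winds around it once. It crosses the axis $C'=0$ transversally and always clockwise, so it crosses exactly twice. Antiperiodicity gives the distance between the zeros.

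Put $\tilde x(t)=x(t+L/2)$. It remains to show that $\langle Q\tilde x\rangle=-C'(L/2)$ is positive.

\emph{Case 1: $t_2\ge L/2$.} On $[L/2,L)$ let $\eta(t)=x(t-L/2)/x(t)^3$. Its logarithmic derivative is $(y/x)(t-L/2)-3(y/x)(t)$. This is positive, because $y/x$ is decreasing and $y(t)<0$. The function $\tilde x+\eta(t_2)x^3$ is positive on $(0,L/2)$ and equals $(\eta(t_2)-\eta)x^3$ on $[L/2,L)$. So it has the sign of $Q$ on $(0,L)$. Since $\langle Qx^3\rangle=0$, the claim follows.

\emph{Case 2: $t_2<L/2$.} We first prove
\begin{equation}\label{Psum}
P(L/2)+P(3L/4)\ge0 .
\end{equation}
Since $P$ decreases on $[t_2,t_2+L]$, we may assume that $P(3L/4)<0$. By \eqref{adj} and Lemma \ref{lem:prc},
\[
P(0)\le P(t_1)=1/A\le P(t_2).
\]
So $P$ vanishes at some point $L-\tau\in(t_2,3L/4)$, and $P(L)\ge-1/A$. On $[L-\tau,L]$ both $Q$ and $y$ are negative and $Qy=1-Px\ge1$. For $t$ in this interval, the Cauchy--Schwarz inequality gives
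\[
(L-t)^2\le\int_t^L|y|\int_t^L|Q|\le x(t)\big(P(t)+1/A\big).
\]
Taking $t=3L/4$ gives $AP(3L/4)\ge\pi^2/16-1>-1/2$. Taking $t=L-\tau$ gives $\tau\le1$ and $x(L-\tau)\ge\sqrt3\pi^2/16>1$.

Hence $f>0$ on $[t_2,L-\tau]$, and $(P^2+Q^2)^{\cdot}=2fQ^2\ge0$ there. It follows that $\arcsin(P/P(t_2))$ decreases at rate at least one on this interval. The point $L/2$ precedes $L-\tau$ by at least $\pi/2-1$, so $AP(L/2)\ge\cos1>1/2$. This proves \eqref{Psum}.

Now let $d=\tilde x(t_2)\in(0,A)$, so that $t_-(d)=t_2+L/2$. We have $t_+(d)<t_1\le t_2$, and $t_+(d)<L/2-t_2$ by Lemma \ref{lem:cycle}(iii). Adding these gives $t_+(d)<L/4$. Therefore $-\tilde x\ge-d$ on $[t_2,L/2]$, $-\tilde x>0$ on $(L/2,3L/4)$, and $-\tilde x\ge d$ on $[3L/4,t_2+L]$. Since $Q\le0$ on all three intervals,
\[
L\langle Q\tilde x\rangle>-d\big(P(t_2)-P(L/2)\big)+d\big(P(3L/4)+P(t_2)\big)\ge0
\]
by \eqref{Psum}.
\end{proof}

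\subsection{Bifurcations}

Define
\begin{equation}\label{Delta}
\Delta=C(0)\,\frac{\omega_1^2-1}{\kappa},\qquad G(\psi)=C(\psi)-C(-\psi),\qquad g=-C,\qquad \Delta_c=\max G .
\end{equation}
Since $C(0)>0$, any given $\Delta$ is realized by a choice of $\omega_1$ when $\kappa$ is small. Since $G$ is odd and $G'(0)>0$, we have $\Delta_c>0$. Without noise, averaging gives the following equations for $\psi=\phi_1-\phi_2$ and $\theta=\phi_2$, to first order in $\kappa$:
\[
\dot\psi=\kappa\big(\Delta+G(\psi)\big),\qquad \dot\theta=1+\kappa\big(C(0)+g(\psi)\big).
\]
So the Arnold tongue is $|\Delta|<\Delta_c$. At the edge $\Delta=\Delta_c$, the last locked states disappear at the points of
\[
\mathcal Z=\{F_0=0\},\qquad F_0=\Delta_c+G\ge0 .
\]
By analyticity, $\mathcal Z$ is finite and its points are zeros of finite even order. We call the edge \emph{simple} if $\mathcal Z$ is a single point $\psi_*$ and $F_0''(\psi_*)>0$. The derivative $g'$ is the shear: it measures how the frequency depends on the phase difference.

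\begin{proposition}\label{prop:edge}
For every $\mu>0$, we have $0,L\notin\mathcal Z$ and $g'\ne0$ on $\mathcal Z$. Either $\mathcal Z$ consists of one of the two points $\pm L/2$, or $g$ is not constant on $\mathcal Z$. The edge is simple for all sufficiently small $\mu$.
\end{proposition}

\begin{proof}
The first claim holds because $G(0)=G(L)=0$. Since $G(\psi)=C(\psi)+C(L-\psi)$, the set $\mathcal Z$ is invariant under $\psi\mapsto L-\psi$, and $C'(\psi)=C'(L-\psi)$ on $\mathcal Z$. If these derivatives vanished, Lemma \ref{lem:C} would force $\psi$ to be a multiple of $L/2$. This is impossible because $C'(0)\neq0$ and $C'(L/2)\ne0$.

As $G$ is odd, at most one of $\pm L/2$ lies in $\mathcal Z$. If $\mathcal Z$ contains any other point $\psi$, then $\psi$ and $L-\psi$ are distinct points at which $C'$ has the same sign. By Lemma \ref{lem:C} they lie on one arc of strict monotonicity, so $g(\psi)\ne g(L-\psi)$.

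For small $\mu$, put $t'=\pi t/L$. The Poincar\'e--Lindstedt method gives $L=\pi+O(\mu^2)$ and, after a shift of time,
\[
x=2\cos t'-\tfrac\mu4\sin3t'+O(\mu^2),\qquad P=\tfrac12\cos t'+\tfrac{\mu}{16}\sin3t'-\tfrac\mu8\sin t'+O(\mu^2).
\]
The coefficient of $\sin t'$ in $P$ is fixed by $\langle Qx^3\rangle=0$. Hence
\[
C(\psi)=\tfrac12\cos(\pi\psi/L)+\tfrac\mu8\sin(\pi\psi/L)+O(\mu^2),
\]
together with its derivatives. So $G=\frac\mu4\sin(\pi\psi/L)+O(\mu^2)$ has a unique minimum, which is nondegenerate.
\end{proof}

\section{Stochastic Case}\label{SC}

We now fix $\mu$, $\rho$ and the ratio $\sigma_1/\sigma_2$, and put $\sigma^2=\ep\kappa$. Write $\sigma_jW_j=\sigma\,\mathbf s_j\cdot B$, where $B$ is a standard planar Wiener process, $\mathbf s_j\ne0$ and $|\mathbf s_1|^2+|\mathbf s_2|^2=1$. In the variables $\mathbf x_j=(x_j,w_j)$, system \eqref{SVdP} becomes
\begin{equation}\label{lienard}
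dx_j=(w_j-\Phi(x_j))\,dt,\qquad dw_j=(-x_j+\kappa\ell_j)\,dt+\sqrt{\ep\kappa}\;\mathbf s_j\cdot dB ,
\end{equation}
with $\ell_1=x_2-(1+\Delta/C(0))x_1$ and $\ell_2=x_1-x_2$. We show below that stationary measures exist for small $\kappa$. The exponent $\lambda_1$ is taken with respect to an ergodic stationary measure, and all statements hold for every choice of that measure.

\subsection{Phase reduction}

Let $\mathcal H=L^2(\T,d\theta/2L;\R^2)$, and define smooth $\mathcal H$-valued functions of $\psi$ by
\[
n_0=P(\theta)\mathbf s_2-P(\theta+\psi)\mathbf s_1,\qquad n_1=\partial_\theta n_0,\qquad n_2=\partial_\psi n_0,\qquad n_3=-Q(\theta)\mathbf s_2 .
\]
They satisfy
\begin{equation}\label{orth}
\langle n_0,n_1\rangle_{\mathcal H}=0\ \text{ for all }\psi,\qquad n_1\ne0\ \text{ for }\psi\ne0,L .
\end{equation}
The first relation is the integral of a $\theta$-derivative. For the second, evaluate $n_1$ at $\theta=t_2$. The averaged phase model, with tangent vector $(p,q)=(\delta\psi,\delta\theta)$, is the It\^o system
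\begin{equation}\label{phase}
\left\{
\begin{array}{l}
d\psi=(\Delta+\ep c_0+G)\,dt+\sqrt\ep\;n_0\cdot d\mathbf B,\\[2pt]
dp=G'p\,dt+\sqrt\ep\,(n_2p+n_1q)\cdot d\mathbf B,\\[2pt]
dq=g'p\,dt+\sqrt\ep\;n_3q\cdot d\mathbf B .
\end{array}\right.
\end{equation}
Here $\mathbf B$ is a cylindrical Wiener process on $\mathcal H$ and $c_0=\frac12(|\mathbf s_1|^2-|\mathbf s_2|^2)\langle\phi_{ww}\rangle$. Let $\cG$ be the generator of \eqref{phase}. It acts on functions of $(\psi,[p:q])\in\T\times\mathbb P^1$. We call a probability measure $m$ \emph{invariant} for $\cG$ if $\int\cG\varphi\,dm=0$ for all smooth $\varphi$, and similarly for other generators. Put
\[
\cS(\Delta,\ep)=\Big\{\int\cG\log|(p,q)|\,dm:\ m\text{ is invariant for }\cG\Big\}.
\]
We shall estimate all elements of $\cS$, so we need no uniqueness theorem for $m$.

\begin{proposition}\label{prop:red}
Consider a sequence of parameters with $\kappa\to0$ and $(\Delta,\ep)\to(\Delta_0,\ep_0)$, where $\ep_0>0$. Along a subsequence, $\lambda_1/\kappa$ converges to an element of $\cS(\Delta_0,\ep_0)$.
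\end{proposition}

\begin{proof}
The generator of \eqref{lienard} together with a tangent vector $v\in\R^4$ has the form $\cL=X+\kappa\cL_1$. Here $X$ generates the uncoupled noise-free flow and its linearization.

\emph{Step 1: moments and the Furstenberg--Khasminskii formula.}
Let $V=1+\frac12(x^2+w^2)-\eta\,w\arctan x$ with $\eta>0$ small. By Young's inequality,
\[
XV\le-x\Phi+\eta\,x\arctan x-\frac\eta2\,\frac{w^2-\Phi^2}{1+x^2}\le K-c\,(x^4+|w|^{4/3}).
\]
Put $\cV=V(\mathbf x_1)+V(\mathbf x_2)$. Since $|\ell_jw_j|\le\ell_j^4+|w_j|^{4/3}$, we have $\cL\cV\le K-c\cV^{2/3}$ for small $\kappa$. The quadratic variation of $\cV$ has rate $O(\cV)$, so $\cL\cV^n\le K_n-c\cV^{n-1/3}$ for all $n\ge1$.

Hence solutions are global, stationary measures exist, and all their moments are bounded uniformly in $\kappa$. The multiplicative ergodic theorem \cite{A} applies, and the polynomial change of variables from $\dot x_j$ to $w_j$ does not affect $\lambda_1$.

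Start from the chosen stationary measure, with an independent and uniformly distributed direction $[v]$. Then $t^{-1}\log|v_t|\to\lambda_1$ almost surely and in $L^1$. A limit point $\nu$ of the time-averaged laws is stationary on $\R^4\times\mathbb P^3$, and
\begin{equation}\label{FK}
\lambda_1=\int\cL\log|v|\,d\nu,\qquad \int\cL\varphi\,d\nu=0
\end{equation}
for all smooth $\varphi$ on $\R^4\times\mathbb P^3$ whose derivatives grow at most polynomially.

Call a set \emph{negligible} if its $\nu$-measure is $O(\kappa^n)$ for every $n$. By H\"older's inequality, the integral of any power of $\cV/\kappa$ over such a set is also $O(\kappa^n)$ for every $n$.

\emph{Step 2: the state concentrates on $\mathcal O\times\mathcal O$.}
By the converse Lyapunov theorem \cite{W}, there is a smooth proper function $U_0:\R^2\setminus\{0\}\to[0,\infty)$ that vanishes exactly on $\mathcal O$ and has $XU_0<0$ elsewhere. Let $I,I'\subset(0,\infty)$ be compact intervals with $I$ in the interior of $I'$. Take a smooth $\chi$ with $1_I\le\chi'\le1_{I'}$. The test function $\chi(U_0(\mathbf x_j))$ in \eqref{FK} gives, for every $n$,
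\begin{equation}\label{band}
\nu\big(U_0(\mathbf x_j)\in I\big)\le K_n\,\kappa\;\nu\big(U_0(\mathbf x_j)\in I'\big)^{1-1/n}.
\end{equation}
Iterating over nested intervals shows that $\{\mathbf x_j\in\mathcal K\}$ is negligible for each compact $\mathcal K$ disjoint from $\mathcal O\cup\{0\}$.

In particular $\{M\le\cV\le M+1\}$ is negligible for large fixed $M$. Testing with a function of $\cV$ that vanishes below $M$ and has slope one above $M+1$ shows that $\{\cV\ge M\}$ is negligible.

Near a repeller we use the following observation. Suppose that on some set a smooth $U\ge0$ satisfies $\cL U\ge c(U+\kappa)$ and has quadratic variation rate at most $K\kappa(U+\kappa)$. For $M'=\max(1,K/c)$, It\^o's formula then gives
\begin{equation}\label{repel}
\cL\log(U+M'\kappa)\ge c/(2M')
\end{equation}
on that set.

Take for $U$ a positive definite quadratic form in $\mathbf x_j$ with $XU\ge cU$ near the origin. We have $\cL_1U=\ell_jU_w+\frac12\ep|\mathbf s_j|^2U_{ww}$, so the hypotheses hold where $\mathbf x_j$ is small and $\cV\le M$. Multiply the logarithm by a cutoff in $\mathbf x_j$ and apply \eqref{FK}. All terms other than \eqref{repel} are supported on negligible sets, so a neighborhood of $\mathbf x_j=0$ is negligible. Hence the complement of every neighborhood of $\mathcal O\times\mathcal O$ is negligible.

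\emph{Step 3: the direction concentrates on the tangent planes of $\mathcal O\times\mathcal O$.}
Linearizing the return map on an isochron gives smooth coordinates $(\phi,r)$ near $\mathcal O$ in which $\dot\phi=1$ and $\dot r=-\lambda_0r$, with $\lambda_0>0$. Put
\[
e=(d\phi_1(v),d\phi_2(v)),\qquad e^\perp=(dr_1(v),dr_2(v)),\qquad \zeta=\frac{|e|^2}{|e|^2+|e^\perp|^2}.
\]
Then $X\zeta=2\lambda_0\zeta(1-\zeta)$. By Step 2, cutoffs in $r_1,r_2$ cause only negligible errors. The argument for \eqref{band} therefore shows that $\{\zeta\in I\}$ is negligible for every compact $I\subset(0,1)$.

To treat $\zeta=0$, put $Z=\phi_w$. The martingale part of $de_j$ is $\sqrt{\ep\kappa}\,(Z_\phi e_j+Z_re_j^\perp)\,\mathbf s_j\cdot dB$. Hence
\[
\cL_1\zeta=\ep\sum_j|\mathbf s_j|^2Z_r(\phi_j,0)^2\,\frac{(e_j^\perp)^2}{|e^\perp|^2}+O\big(\sqrt\zeta+|r_1|+|r_2|\big).
\]
We claim that $Z_r$ does not vanish identically on $\mathcal O$. Differentiating $X\phi=1$ in $w$ gives $\phi_x=-XZ$. If $Z_r\equiv0$ on $\mathcal O$, then also $(\phi_x)_r=-XZ_r+\lambda_0Z_r\equiv0$ there. The identity $\phi_{xw}=\phi_{wx}$ would then read $P\dot Q=Q^2$, and averaging would give $\langle Q^2\rangle=0$. This proves the claim.

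The field $X$ preserves $e^\perp/|e^\perp|$, and $Z_r^2-\langle Z_r^2\rangle$ has a periodic primitive on $\mathcal O$. So there is a smooth bounded $\zeta_1\ge0$ with $\cL_1\zeta+X\zeta_1\ge c$ where $\zeta,r_1,r_2$ are small. In that region $U=\zeta+\kappa\zeta_1$ satisfies the hypotheses of \eqref{repel}. After a cutoff as before, a neighborhood of $\zeta=0$ is negligible. We conclude that the complement of every neighborhood of
\[
\mathcal A=\{r_1=r_2=0,\ e^\perp=0\}\cong\T^2\times\mathbb P^1
\]
is negligible.

\emph{Step 4: averaging.}
Along a subsequence, $\nu$ converges to an $X$-invariant measure on $\mathcal A$. There $X=\partial_\theta$ in the coordinates $(\theta,\psi,[p:q])$, where $p=e_1-e_2$ and $q=e_2$. So the limit is $(d\theta/2L)\otimes m$ for some measure $m$ on $\T\times\mathbb P^1$.

Near $\mathcal O\times\mathcal O$, It\^o's formula gives
\[
d\phi_j=\Big(1+\kappa Z\ell_j+\tfrac12\ep\kappa|\mathbf s_j|^2\phi_{ww}\Big)dt+\sqrt{\ep\kappa}\,Z\,\mathbf s_j\cdot dB ,
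\]
and the equation for $e_j$ is its linearization. On $\mathcal A$ we have $Z=-P(\phi_j)$, and only derivatives in $\phi_1,\phi_2$ enter the linearization. Hence, on functions of $(\psi,p,q)$, the $\theta$-average of $\cL_1$ over $\mathcal A$ is $\cG$.

Extend a smooth function $\varphi(\psi,[p:q])$ by a cutoff equal to one near $\mathcal A$. Then $X\varphi=0$ near $\mathcal A$. Dividing \eqref{FK} by $\kappa$ and using Step 3 gives $\int\cG\varphi\,dm=0$, where $\cG$ has the parameters $(\Delta_0,\ep_0)$.

Finally, add to $\log|v|$ a smooth compactly supported function on $\R^4\times\mathbb P^3$ so that the sum equals $\log|(p,q)|$ near $\mathcal A$. This leaves the first integral in \eqref{FK} unchanged, and $X$ annihilates the sum near $\mathcal A$. Therefore $\lambda_1/\kappa\to\int\cG\log|(p,q)|\,dm$.
\end{proof}

\subsection{A moving frame}

As in \cite{BG}, we use a frame adapted to the noise-free flow. Given constants $h>0$, $s\neq0$ and $\bar g$, put
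\[
F=h^2+F_0,\qquad z=\frac{g-\bar g}{s},\qquad u_1=\frac{sp}{F},\qquad u_2=q-zu_1 .
\]
We write this as $\bu=S(\psi)(p,q)^T$. The difference $\log|\bu|-\log|(p,q)|$ is smooth on $\T\times\mathbb P^1$, so we may use $\log|\bu|$ in the definition of $\cS$.

The drift of $\psi$ is $F+\delta$, where $\delta=\Delta-\Delta_c+\ep c_0-h^2$. The second column of $S'$ is zero. Using this and \eqref{orth} in It\^o's formula, we obtain
\begin{equation}\label{frame}
d\bu=(\delta R+\ep H)\bu\,dt+\sqrt\ep\;\bM\bu\cdot d\mathbf B,
\end{equation}
where
\begin{equation}\label{RH}
R=\frac FsS'=\begin{pmatrix}-F'/F&0\\ zF'/F-z'&0\end{pmatrix},\qquad
H=\frac F{2s}\big(|n_0|^2S'\big)'=\tfrac12\big(|n_0|^2R\big)'+\tfrac12|n_0|^2R^2,
\end{equation}
and
\begin{equation}\label{M}
\bM=n_0R+n_1\frac sF\begin{pmatrix}z&1\\-z^2&-z\end{pmatrix}
+n_2\begin{pmatrix}1&0\\-z&0\end{pmatrix}+n_3\begin{pmatrix}0&0\\ z&1\end{pmatrix}.
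\end{equation}

Suppose for the rest of this subsection that the edge is simple. Then $\psi_*=\pm L/2$ by Proposition \ref{prop:edge}. Define the positive constants
\begin{equation}\label{const}
k=|C''(L/2)|,\qquad b=|C'(L/2)|,\qquad D_0=\langle P^2\rangle,\qquad D_1=\langle Q^2\rangle,\qquad D=D_0+\frac{b^2}{k^2}D_1 .
\end{equation}
Thus $k=\frac12F_0''(\psi_*)$ and $b=|g'(\psi_*)|$. A function that changes sign under the shift by $L$ is orthogonal to its shift by $L/2$. Hence $|n_0(\psi_*)|^2=D_0$ and $|n_1(\psi_*)|^2=D_1$, whatever the value of $\rho$.

Choose $\bar g=g(\psi_*)$ and $s=g'(\psi_*)h/\sqrt k$. Put $\beta=g'(\psi_*)/k$, and let $Y=\sqrt k(\psi-\psi_*)/h$ for $|\psi-\psi_*|\le L$. For $h\le 1$ we have
\[
F\asymp h^2(1+Y^2),\qquad |F'|\le K\sqrt F,\qquad |z|\le K\sqrt F/h,\qquad |z'|+|z''|\le K/h .
\]
It follows that $hR$, $h\bM$ and $h^2H$ are bounded on all of $\T$, uniformly in $h$.

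As $h\to0$, we have $F/h^2\to1+Y^2$ and $z\to Y$, locally uniformly in $Y$ and with all derivatives. Therefore, locally uniformly in $Y$,
\begin{equation}\label{limits}
\frac h{\sqrt k}R\to R_0,\qquad \frac h{\sqrt k}\bM\to n_0(\psi_*)R_0+\beta n_1(\psi_*)N_0,\qquad \frac{h^2}kH\to\frac{D_0}2(\partial_YR_0+R_0^2),
\end{equation}
where
\[
R_0=\frac1{1+Y^2}\begin{pmatrix}-2Y&0\\ Y^2-1&0\end{pmatrix},\qquad
N_0=\frac1{1+Y^2}\begin{pmatrix}Y&1\\-Y^2&-Y\end{pmatrix}.
\]
We also use the global angle
\begin{equation}\label{alpha}
\alpha=\frac{\pi}{\mathcal T}\int_{\psi_*}^\psi\frac{d\psi'}{F}\in\R/\pi\mathbb Z,\qquad \mathcal T=\int_\T\frac{d\psi}F\sim\frac{\pi}{h\sqrt k}.
\end{equation}
It satisfies $\partial_Y\alpha=(1+o(1))h^2/F$, so it converges to $\arctan Y$ in the same sense.

\subsection{Stochastic bifurcations}

For $E\in\R$ and $d>0$ put
\begin{equation}\label{gamma}
\gamma(E,d)=\frac12\,\frac{\int_0^\infty v^{1/2}\,e^{-(2Ev+v^3/6)/d}\,dv}{\int_0^\infty v^{-1/2}\,e^{-(2Ev+v^3/6)/d}\,dv}.
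\end{equation}
This is the Lyapunov exponent of the random Schr\"odinger equation $\ddot u+(E+\sqrt d\,\dot W)u=0$ studied by Frisch and Lloyd \cite{FL} and Halperin \cite{H}. See \cite{IL,ELR} for the integral form.

\begin{theorem}\label{thm:bif}
Assume that the edge is simple, which holds for all small $\mu$. Let $k,D_0,D$ be as in \eqref{const}, and put
\[
\Psi(E)=\gamma(E,D)-\gamma(E,D_0).
\]
Fix $E\in\R$, and take $\sigma^2=\ep\kappa$ and $\Delta=\Delta_c+E(k\ep^2)^{1/3}$. Then the top Lyapunov exponent of \eqref{SVdP} satisfies
\begin{equation}\label{law}
\lim_{\ep\to0}\ \limsup_{\kappa\to0}\ \left|\frac{\lambda_1}{(k\kappa\sigma)^{2/3}}-\Psi(E)\right|=0 .
\end{equation}
There is $E_*<0$ such that $\Psi<0$ on $(-\infty,E_*)$ and $\Psi>0$ on $(E_*,\infty)$. The function $\Psi$ does not depend on $\rho$ or on $\sigma_1/\sigma_2$.
\end{theorem}

\begin{proof}
Take $h=(\sqrt k\,\ep)^{1/3}$, so that $\delta=(E-1)h^2+O(h^3)$. Put $\cG_h=\cG/(h\sqrt k)$, and note that $\ep/(h\sqrt k)=h^2/k$ and $\kappa h\sqrt k=(k\kappa\sigma)^{2/3}$. By Proposition \ref{prop:red}, \eqref{law} follows once we show that
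\[
\int\cG_h\log|\bu|\,dm_h\to\Psi(E)\qquad(h\to0)
\]
for any invariant measures $m_h$.

\emph{Step 1: tightness of $Y$.}
On functions of $Y$ alone, $\cG_h=h^{-2}(F+\delta)\partial_Y+\frac12|n_0|^2\partial_Y^2$. Let $\chi:\R\to[0,1]$ be smooth, equal to zero on $[-\frac12,\frac12]$ and to one outside $[-1,1]$. Let $\chi_0$ be a fixed bump function of integral one. For large $Y_0$, define $\varphi$ by
\[
\partial_Y\varphi=\chi(Y/Y_0)\,h^2/F-\iota\,\chi_0(Y),
\]
where $\iota=O(1/Y_0)$ is chosen to make $\varphi$ periodic. Then $\cG_h\varphi\ge\frac121_{\{|Y|\ge Y_0\}}-K/Y_0$. Hence $m_h(|Y|\ge Y_0)\le2K/Y_0$.

\emph{Step 2: the limit system.}
In the variables $(\alpha,[\bu])$ on the torus $(\R/\pi\mathbb Z)\times\mathbb P^1$, the coefficients of $\cG_h$ and the function $\cG_h\log|\bu|$ are bounded uniformly in $h$. By \eqref{limits} and \eqref{alpha}, they converge locally uniformly in $Y$ to those of a generator $\cG_0$, which is smooth on the torus when $Y=\tan\alpha$. By Step 1, every limit point $m_0$ of $m_h$ is invariant for $\cG_0$, and the integrals above converge to $\int\cG_0\log|\bu|\,dm_0$ along the same subsequence.

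The operator $\cG_0$ is the generator of
\begin{equation}\label{model}
dY=(E+Y^2)\,dt+\sqrt{D_0}\,dB_0,\qquad d\hat p=2Y\hat p\,dt+\beta\sqrt{D_1}\,\hat q\,dB_1,\qquad d\hat q=\hat p\,dt,
\end{equation}
written in the frame $u_1=\hat p/(1+Y^2)$, $u_2=\hat q-Yu_1$. The Wiener processes $B_0,B_1$ are independent by \eqref{orth}. To check this, apply \eqref{frame}--\eqref{M} to \eqref{model}, with $F=1+Y^2$, $z=Y$, $s=\ep=1$ and $\delta=E-1$. The result is the right-hand sides of \eqref{limits}.

\emph{Step 3: solution of the limit system.}
Put $\tilde Y=Y-\hat p/\hat q$. Where $Y$ and $\tilde Y$ are finite, \eqref{model} gives
\[
d\tilde Y=(E+\tilde Y^2)\,dt+\sqrt{D_0}\,dB_0-\beta\sqrt{D_1}\,dB_1,\qquad d\log|\hat q|=(Y-\tilde Y)\,dt .
\]
So $\tilde Y$ solves the same Riccati equation as $Y$, with noise variance $D$ in place of $D_0$. Moreover,
\[
\frac{u_1}{u_2}=\frac{Y-\tilde Y}{1+Y\tilde Y},\qquad |\bu|^2=\hat q^2\,\frac{1+\tilde Y^2}{1+Y^2}.
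\]
The first identity shows that $\arctan\tilde Y=\alpha-\arctan(u_1/u_2)$ modulo $\pi$ is a smooth map on the whole torus. Let $\mathcal R_d=(E+Y^2)\partial_Y+\frac d2\partial_Y^2$ and
\[
\Theta_d(Y)=\tfrac12\mathcal R_d\log(1+Y^2)-Y=\frac{(E-1)Y}{1+Y^2}+\frac d2\,\frac{1-Y^2}{(1+Y^2)^2}.
\]
The second identity gives
\begin{equation}\label{split}
\cG_0\log|\bu|=\Theta_D(\tilde Y)-\Theta_{D_0}(Y).
\end{equation}
These formulas for $\cG_0$ extend to the torus by continuity. In particular, the laws of $Y$ and $\tilde Y$ under $m_0$ are invariant for $\mathcal R_{D_0}$ and $\mathcal R_D$ on the circle $\R\cup\{\infty\}$.

The remaining computation is classical. In the angle $\arctan Y$, the operator $\mathcal R_d$ has drift one and no noise at $Y=\infty$, so an invariant measure has no atom there. Its density $\varrho$ on $\R$ satisfies $(E+Y^2)\varrho-\frac d2\varrho'=\mathrm{const}$. Up to a factor, the only integrable solution is
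\[
\varrho(Y)=\int_0^\infty\exp\Big(-\frac{2Ev+v^3/6+2v(Y+v/2)^2}{d}\Big)\,dv .
\]
Integration by parts on symmetric intervals gives $\int\Theta_d\,\varrho=-\mathrm{p.v.}\!\int Y\varrho$. The Gaussian integral in $Y$ then shows that the mean of $\Theta_d$ is $\gamma(E,d)$. By \eqref{split}, this proves \eqref{law}.

\emph{Step 4: the sign of $\Psi$.}
The derivative $\partial_d\gamma$ is a positive multiple of the covariance of $v$ and $2Ev+v^3/6$ under the weight in the denominator of \eqref{gamma}. For $E\ge0$ both functions are strictly increasing, so $\Psi(E)>0$.

For $E<0$, rescaling $v$ gives
\[
\gamma(E,d)=|E|^{1/2}\,\mathcal F\Big(\frac{4|E|^{3/2}}{3d}\Big),\qquad
\mathcal F(t)=\frac{\int_0^\infty v^{1/2}e^{t(3v-v^3)}dv}{\int_0^\infty v^{-1/2}e^{t(3v-v^3)}dv}.
\]
Change variables to $\xi=3v-v^3\in(-\infty,2)$. Then $\mathcal F(t)$ is the mean of a function $\bar v(\xi)$ under a fixed positive weight multiplied by $e^{t\xi}$.

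For $\xi<0$, $\bar v$ is the only positive root of $3v-v^3=\xi$, and it decreases from $\infty$ to $\sqrt3$. For $0<\xi<2$, it is the average of the two positive roots $v_1,v_2$ with weights $v_i^{-1/2}/|1-v_i^2|$. Put $r=\sqrt{v_1v_2}\in(0,1)$ and $\Sigma=v_1+v_2=\sqrt{3+r^2}$, so that $\xi=r^2\Sigma$. Since $3|1-v_i^2|=|v_2-v_1|(\Sigma+v_i)$, we find
\[
\bar v=r\,\frac{1+r/\Sigma}{2-r/\Sigma},
\]
which increases from $0$ to $1$.

Thus $\bar v$ crosses each level at most twice, and each level $\ge1$ only once. By Descartes' rule for Laplace integrals \cite[Part V]{PS}, the number of zeros of such an integral is at most the number of sign changes of its integrand. So $\mathcal F$ takes each value at most twice, and each value $\ge1$ at most once. Also $\mathcal F(0+)=\infty$, and $\mathcal F(t)\to1$ from below as $t\to\infty$. It follows that $\mathcal F$ is strictly decreasing on some interval $(0,t_0]$ and strictly increasing on $[t_0,\infty)$.

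The sign of $\Psi(E)$ is that of $\mathcal F(t)-\mathcal F(tD/D_0)$, with $t=4|E|^{3/2}/(3D)$. This difference is positive for $t\le t_0D_0/D$, negative for $t\ge t_0$, and strictly decreasing in between. It therefore has exactly one zero.
\end{proof}

\begin{remark}
For $E_*<E<0$, small $\ep$ and then small $\kappa$, the noise-free pair has a stable phase-locked cycle by the averaging theorem, yet $\lambda_1>0$. Exactly at the edge,
\[
\Psi(0)=\frac{6^{1/3}\sqrt\pi}{2\,\Gamma(1/6)}\big(D^{1/3}-D_0^{1/3}\big).
\]
For $E<0$ we have $\gamma(E,D_0)\to|E|^{1/2}$ as $D_0\to0$, and $\Psi$ becomes the exponent of the linear model in \cite{ELR}.
\end{remark}

\subsection{Stochastic chaos}

We now drop the assumption that the edge is simple.

\begin{theorem}\label{thm:chaos}
For every $\mu>0$, $\rho\in[-1,1]$ and $\sigma_1/\sigma_2>0$, there are $a_0,c>0$ with the following property. If $\sigma^2=\ep\kappa$ and $\Delta=\Delta_c+a$ with $0<a<a_0$, then the top Lyapunov exponent of \eqref{SVdP} satisfies
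\begin{equation}\label{lower}
\liminf_{\ep\to0}\ \liminf_{\kappa\to0}\ \frac{\lambda_1}{\sigma^2}\ \ge\ \frac ca .
\end{equation}
If the edge is simple, the left side and the corresponding upper limit are both asymptotic to $b^2D_1/(8ka)$ as $a\to0$. If it is not simple, the left side is at least $ca^{-3/2}$.

In particular, $\lambda_1>0$ on an open set of parameters $(\omega_1,\kappa,\sigma)$ whose closure contains $(1,0,0)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a second averaging.}
Take $h^2=a$, so that $\delta=\ep c_0$. In the variables $(\psi,\bu)$ we then have $\cG=F\partial_\psi+\ep\cG_1$, with $\cG_1$ independent of $\ep$. Let $\varpi=d\psi/(\mathcal TF)$, where $\mathcal T=\int_\T d\psi/F$.

As $\ep\to0$, every limit of invariant measures is invariant for $F\partial_\psi$, so it has the form $\varpi\otimes\bar m$. Testing with functions of $[\bu]$ shows that $\bar m$ is invariant for the $\varpi$-average $\bar\cG$ of $\cG_1$. By \eqref{RH}, $R/F$ and $H/F$ are derivatives, so $R$ and $H$ average to zero. Thus $\bar\cG$ generates the It\^o equation
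\begin{equation}\label{avg}
d\bu=\sum_iM_i\bu\,dB_i,\qquad M_i=\langle\bM,\mathbf e_i\rangle ,
\end{equation}
where $(\mathbf e_i)$ is an orthonormal basis for the span of the four entries of $\bM$ in $L^2(\varpi;\mathcal H)$. Every limit point of $\cS(\Delta,\ep)/\ep$ therefore has the form
\begin{equation}\label{Lbar}
\bar\Lambda=\frac12\iint\Big(|\bM\bu|^2-2|\bu^T\bM\bu|^2\Big)\,d\varpi\,d\bar m,\qquad |\bu|=1 .
\end{equation}
By Proposition \ref{prop:red}, it suffices to estimate $\bar\Lambda$ as $a\to0$.

\emph{Step 2: a simple edge.}
Under $\varpi$, the angle \eqref{alpha} is uniformly distributed. With $Y=\tan\alpha$,
\[
R_0\bu=-u_1\binom{\sin2\alpha}{\cos2\alpha},\qquad N_0\bu=(u_1\sin\alpha+u_2\cos\alpha)\binom{\cos\alpha}{-\sin\alpha}.
\]
For every unit vector $\bu$, the $\alpha$-mean of $|R_0\bu|^2-2(\bu^TR_0\bu)^2$ is $0$, and that of $|N_0\bu|^2-2(\bu^TN_0\bu)^2$ is $1/4$. There are no cross terms, by \eqref{orth}. Bounded convergence in \eqref{limits} and \eqref{Lbar} gives
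\[
a\bar\Lambda\to k\beta^2D_1/8=b^2D_1/(8k)>0.
\]

\emph{Step 3: the frame for an edge that is not simple.}
Let $J=\{F_0\le a\}$, and let $m_J$ be normalized Lebesgue measure on $J$. Choose for $\bar g$ and $s$ the mean and standard deviation of $g$ under $m_J$. Then $\int z\,dm_J=0$ and $\int z^2\,dm_J=1$.

Let $2n$ be the largest order of a zero of $F_0$. Then $|J|\asymp a^{1/(2n)}$ and $\mathcal T\asymp|J|/a$, so $dm_J/d\varpi\le K$. We claim that
\begin{equation}\label{spread}
s\ge c\,a^{1/4}.
\end{equation}
If $n\ge2$, a component of $J$ of length $\asymp a^{1/(2n)}$ carries a fixed fraction of $m_J$. On it $|g'|\ge c$ by Proposition \ref{prop:edge}, so $s\ge ca^{1/(2n)}$. If $n=1$, then $\mathcal Z$ has at least two points, and each component of $J$ carries a fixed fraction of $m_J$. By Proposition \ref{prop:edge}, $g$ is not constant on $\mathcal Z$, so $s\ge c$. This proves \eqref{spread}.

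Write $[\bu]=[\cos\vartheta:\sin\vartheta]$, and let $X_i(\vartheta)\partial_\vartheta$ be the vector field induced by $M_i$. For a measurable function $\chi(\psi)$ with $|\chi|\le1$, put
\[
\mathbf e_\chi=\chi\,\frac Fa\,\frac{n_1}{|n_1|^2}\,\frac{dm_J}{d\varpi}\ \text{ on }J,\qquad \mathbf e_\chi=0\ \text{ elsewhere}.
\]
On $J$ we have $F\le2a$, and $|n_1|\ge c$ by \eqref{orth} and Proposition \ref{prop:edge}. Hence $|\mathbf e_\chi|\le K$. By \eqref{M} and \eqref{orth},
\[
\langle\bM,\mathbf e_\chi\rangle=\frac sa\int\chi\begin{pmatrix}z&1\\-z^2&-z\end{pmatrix}dm_J+O(1).
\]
So the field $X^\chi=\sum_i\langle\mathbf e_\chi,\mathbf e_i\rangle X_i$ satisfies
\begin{equation}\label{Xchi}
\frac asX^\chi=-\int\chi\,(z\cos\vartheta+\sin\vartheta)^2\,dm_J+O(a/s),
\end{equation}
and $a/s\to0$ by \eqref{spread}. For $\chi=1$ the right side is $-1+o(1)$. Hence \eqref{avg} induces an elliptic diffusion on $\mathbb P^1$ for small $a$, and $\bar m$ has a smooth positive density $\varrho$.

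\emph{Step 4: a Fisher information bound.}
We use the following one-dimensional form of a known identity \cite{LJ,BBP}:
\begin{equation}\label{FI}
4\bar\Lambda=\mathcal I-\sum_i\operatorname{tr}M_i^2,\qquad \mathcal I=\sum_i\int\frac{((X_i\varrho)')^2}{\varrho}\,d\vartheta .
\end{equation}
To verify it, note that the derivative of the circle map induced by \eqref{avg} is the determinant of the fundamental matrix divided by $|\bu_t|^2$, for $|\bu_0|=1$. Its exponential growth rate is therefore $-\frac12\sum\operatorname{tr}M_i^2-2\bar\Lambda$. In the coordinate $\int\varrho\,d\vartheta$ the invariant measure is uniform and the noise fields are $X_i\varrho$. There It\^o's formula gives $-\frac12\mathcal I$ for the same rate, because the derivative of the drift has mean zero. This proves \eqref{FI}.

The matrix $\bM$ is conjugate to
\[
S^{-1}\bM S=\begin{pmatrix}n_2-n_0F'/F&n_1\\-n_0g'/F&n_3\end{pmatrix}.
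\]
Since $F_0$ is smooth and nonnegative, $F'^2\le KF$. With \eqref{orth}, this gives
\begin{equation}\label{trace}
\sum_i\operatorname{tr}M_i^2=\int\Big(|n_2-n_0F'/F|^2+|n_3|^2\Big)\,d\varpi\le K/a .
\end{equation}

We claim that $\mathcal I\ge c\,s^2/a^2$. Suppose instead that $a\sqrt{\mathcal I}/s\to0$ along a sequence $a\to0$. The Cauchy--Schwarz inequality gives
\[
\frac as\int|(X^\chi\varrho)'|\,d\vartheta\le K\,\frac as\sqrt{\mathcal I}\to0,
\]
uniformly in $\chi$. Consider the three choices $\chi=1$, $\chi=\operatorname{sgn}z$ and $\chi=\operatorname{sgn}(z^2-1)$. The fields \eqref{Xchi} are bounded trigonometric polynomials of degree two. Along a subsequence they converge uniformly, and $\varrho\,d\vartheta$ converges weakly to a probability measure. The product of each limit field with the limit measure has zero derivative in the sense of distributions.

The choice $\chi=1$ shows that the limit measure is uniform. The other two limit fields must then be constant. Their coefficients of $\sin2\vartheta$ and $\cos2\vartheta$, respectively, give
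\[
\int|z|\,dm_J\to0,\qquad \int|z^2-1|\,dm_J\to0 .
\]
This is impossible, since $|z|+|z^2-1|\ge1$. The claim follows.

By \eqref{spread}, \eqref{FI} and \eqref{trace}, we get $4\bar\Lambda\ge ca^{-3/2}-K/a$. This gives the stated bound for small $a$.

\emph{Step 5: openness.}
We have shown that $\inf\cS(\Delta_0,\ep_0)>0$ for $\Delta_0\in(\Delta_c,\Delta_c+a_0)$ and all sufficiently small $\ep_0$. Proposition \ref{prop:red} allows $(\Delta,\ep)$ to vary with $\kappa$. Hence $\lambda_1>0$ for all $(\Delta,\ep)$ near $(\Delta_0,\ep_0)$ and all $\kappa\in(0,\kappa_0)$, for some $\kappa_0>0$. This is an open set of the required kind.
\end{proof}

\section{Conclusions and Future Challenges}\label{CFC}

For every damping parameter, arbitrarily weak coupling and arbitrarily weak noise can together make \eqref{SVdP} chaotic, even when both oscillators receive the same noise. This proves a precise form of the prediction in \cite{YZ}, with the loss of phase locking as the responsible bifurcation. At a simple edge, shear acts only by raising the noise variance in a Riccati equation from $D_0$ to $D$. That fact gives the exact scaling law and its single change of sign.

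Several questions remain. The limits are iterated, and we give no explicit bound on how small $\kappa$ must be in terms of $\ep$. We verified that the edge is simple only for small $\mu$. For an edge that is not simple we prove positivity outside the tongue, but no scaling law across it. It would also be interesting to decide whether the same mechanism produces a number of positive exponents proportional to the size of a large network.

\end{document}
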